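\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{SMRC}{Strong Maximal Rank Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Wr}{\operatorname{Wr}}

\begin{document}
\title[Strong maximal rank in almost all genera]{The strong maximal rank conjecture in almost all genera}
\author{Claude}
\date{Autonomous unpublished manuscript}

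\begin{abstract}
For each $r \geq 7$, we prove the strong maximal rank conjecture of Aprodu and Farkas for curves in $\PP^r$, simultaneously for hypersurfaces of all degrees, when the genus lies outside a set of density zero. For every sufficiently large genus, we prove it in all degrees but at most one.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a general complex curve of genus $g$, and let $(L,V)$ be a linear series of degree $d$ and rank $r \geq 3$ on $X$. The Hilbert function of the image of $X$ in $\PP^r$ is given by the ranks of the multiplication maps
\[
\mu_m : \Sym^m V \rightarrow H^0(X, L^{\otimes m}).
\]
The maximal rank conjecture, proved by Larson \cite{Larson}, says that each $\mu_m$ is injective or surjective when the series is general. Aprodu and Farkas proposed a refinement that accounts for \emph{every} series on $X$ \cite[Conjecture~5.4]{AF}.

\begin{SMRC}
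Suppose that $g-d+r \geq 0$ and that $\rho = g-(r+1)(g-d+r)$ satisfies $0 \leq \rho < r-2$. For a general curve $X$ of genus $g$ and every $m \geq 2$, the locus in $G^r_d(X)$ where $\mu_m$ does not have maximal rank has dimension
\[
\rho - 1 - \left| \binom{r+m}{m} - (md-g+1) \right|,
\]
and is empty if this number is negative.
\end{SMRC}

Jensen and Payne approached maximal rank problems through tropical independence, first for quadrics \cite{JP16}, and then for canonical curves and a range of cases with $m=3$ \cite{JP17}. One attraction of their method is that it can be applied to all linear series on a curve. It led to the strong conjecture for quadrics when $(g,r,d)$ is $(22,6,25)$ or $(23,6,26)$, and from there to the theorem that $\overline{\cM}_{22}$ and $\overline{\cM}_{23}$ are of general type \cite{FJP}. These two cases were also proved in \cite{LOTZ}. Further results for $m=2$ appear in \cite{Teixidor, CGZ, Robu, Lian}. Much less is known in higher degree. The case $\rho = 0$ follows from Larson's theorem by monodromy, and the case $g-d+r \leq 1$ is governed by the normal generation theorem of \cite{GL}. We know of no earlier result that determines the Hilbert function of every series when $\rho > 0$ and $g$ is large compared with $r$.

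As in \cite{JP17}, we set $s = g-d+r$, so that
\[
g = (r+1)s+\rho \quad \mbox{and} \quad d = r(s+1)+\rho,
\]
and we treat separately the \emph{injective range} $\binom{r+m}{m} \leq md-g+1$ and the \emph{surjective range} $\binom{r+m}{m} \geq md-g+1$. For fixed $r$, the binomial coefficient has order $m^r$. Our first two theorems cover the two ranges up to a margin of order $m^{r/2+2}$. Neither requires $\rho < r-2$.

\begin{theorem} \label{thm:injective}
For each $r \geq 5$ there is a constant $C$ with the following property. If $\rho \geq 0$, $m \geq 2$, and
\[
md-g+1 \geq \binom{r+m}{m} + C m^{r/2+2} + r^2 \rho m,
\]
then $\mu_m$ is injective for every linear series of degree $d$ and rank $r$ on a general curve of genus $g$.
\end{theorem}

\begin{theorem} \label{thm:surjective}
For each $r \geq 5$ and $\rho \geq 0$ there is a constant $C$ with the following property. If $(g,r,d)$ has Brill--Noether number $\rho$, $m \geq 2$, and
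\[
md-g+1 \leq \binom{r+m}{m} - C m^{r/2+2},
\]
then $\mu_m$ is surjective for every very ample linear series of degree $d$ and rank $r$ on a general curve of genus $g$.
\end{theorem}

Near the boundary between the two ranges, increasing $m$ by one changes the difference of the two dimensions by an amount of order $m^{r-1}$. For $r \geq 7$ this exceeds the margin, and we obtain our main result.

\begin{theorem} \label{thm:main}
Fix $r \geq 7$.
\begin{enumerate}
\item For all but $O(G^{(r+4)/(2r-2)})$ of the genera $g \leq G$, every linear series of rank $r$ with $0 \leq \rho < r-2$ on a general curve of genus $g$ has multiplication maps of maximal rank in all degrees, and the strong maximal rank conjecture holds for all $m$.
\item For every sufficiently large $g$, the strong maximal rank conjecture holds for all $m$ with at most one exception.
\end{enumerate}
\end{theorem}

These theorems do not settle the whole conjecture. They say nothing inside the margin, which includes all cases where the degeneracy locus is expected to be nonempty, and we have not estimated the constants. The proofs do not use Larson's theorem.

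The argument starts from the degeneration of Eisenbud and Harris to rational curves with $g$ cusps \cite{EH83, EH86}. Such a curve in $\PP^r$ is the curve of osculating hyperplanes of another rational curve, and the latter is parametrized by a point of a vector space. We show that a family of exceptional series dominating $\cM_g$ gives a cone of codimension at most $r\rho$ in this vector space. This cone must meet a linear space of parametrizations with base points. It follows that some limit of exceptional curves consists of a \emph{general} cuspidal curve and an unknown piece of bounded degree. We control the cuspidal curve with the stationarity lemma of Blomenhofer and Casarotti \cite{BC23, BC25}, which extends ideas of \AA dlandsvik and Nenashev. We control the unknown piece by an infinitesimal argument in the spirit of Terracini's lemma.

The reduction to cuspidal curves is carried out in Section~\ref{Sec:Duals}, and Section~\ref{Sec:Degen} constructs two degenerations of these curves. Section~\ref{Sec:Unions} contains the stationarity lemma and a rough bound on regularity. In Section~\ref{Sec:Tangent} we prove Theorem~\ref{thm:injective}, along with an independence statement for tangent lines. That statement is the main input for the proof of Theorem~\ref{thm:surjective} in Section~\ref{Sec:Surj}. We deduce Theorem~\ref{thm:main} in Section~\ref{Sec:Main}.

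\section{Duals of rational curves}
\label{Sec:Duals}

We work over $\CC$ and fix $r \geq 5$. Let $S_m = H^0(\PP^r,\cO(m))$, and write
\[
N = \dim S_m = \binom{r+m}{m}, \qquad \theta = r/2+2.
\]
Until Section~\ref{Sec:Surj}, implied constants depend only on $r$ unless we say otherwise.

A subscheme $Y \subset \PP^r$ is \emph{$m$-normal} if $H^1(\cI_Y(m)) = 0$, and \emph{$t$-regular} if $\cI_Y$ is $t$-regular. The \emph{number of conditions} that $Y$ imposes on a subspace $U \subset S_m$ is the codimension of $U \cap H^0(\cI_Y(m))$ in $U$. We use two facts about regularity.
\begin{itemize}
\item[(R1)] Subschemes with a given Hilbert polynomial have bounded regularity \cite[Lecture~14]{Mumford}.
\item[(R2)] If $Y$ is $t$-regular, $Y'$ is $t'$-regular, and $Y \cap Y'$ is finite, then $Y \cup Y'$ is $(t+t')$-regular \cite[Section~1]{Sidman}.
\end{itemize}

Let $F_n$ be the space of $(r+1)$-tuples of polynomials in $x$ of degree at most $n$. For $f \in F_n$, define the Wronskian $\Wr(f)$ and the dual vector $f^\vee$ by
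\[
\Wr(f) = \det(f,f',\ldots,f^{(r)}), \qquad \langle f^\vee, w \rangle = \det(f,f',\ldots,f^{(r-1)},w).
\]
Up to sign, the entries of $f^\vee$ are the $r \times r$ Wronskians of the entries of $f$, so $f^\vee \in F_{r(n-r+1)}$. For a scalar function $h$ we have $(hf)^\vee = h^r f^\vee$ and $\Wr(hf) = h^{r+1}\Wr(f)$. The pairing $\langle (f^\vee)^{(i)}, f^{(j)} \rangle$ is zero for $i+j<r$ and is $\pm \Wr(f)$ for $i+j=r$. This gives the classical identities
\begin{equation} \label{eq:bidual}
\Wr(f^\vee) = \pm \Wr(f)^r, \qquad f^{\vee\vee} = \pm \Wr(f)^{r-1} f .
\end{equation}

When $\Wr(f) \neq 0$, let $R(f) \subset \PP^r$ be the reduced curve parametrized by $f^\vee$. It is unchanged if $f$ is rescaled or reparametrized. If $\Wr(f)(a) \neq 0$, then its tangent line $\ell_a$ at the parameter $a$ is the annihilator of $f(a), \ldots, f^{(r-2)}(a)$. We write $R_n$ for $R(f)$ with $f \in F_n$ general.

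\begin{lemma} \label{Lem:General}
Let $n \geq 2r$.
\begin{enumerate}
\item The curve $R_n$ has degree $r(n-r+1)$, and its singularities are $(r+1)(n-r)$ ordinary cusps. Its Hilbert polynomial is therefore
\[
\chi_n(t) = (rt-r-1)(n-r)+rt+1 .
\]
\item A general tangent line meets $R_n$ only at the point of tangency.
\item If $j(r-1) \leq n+1$, then $j$ general tangent lines to $R_n$ are $j$ general lines in $\PP^r$. In particular, two general tangent lines are disjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
Ramification of weight at least two at a given point of $\PP^1$ is a condition of codimension two on $f$. So, by the Pl\"ucker formula, a general $f$ has vanishing sequence $(0,\ldots,r-1,r+1)$ at $(r+1)(n-r)$ points and is unramified elsewhere. Then $f^\vee$ has vanishing sequence $(0,2,3,\ldots,r+1)$ at these points and $(0,1,\ldots,r)$ elsewhere.

Since $n \geq 2r$, the jets of order $r-1$ of $f$ at two distinct points $a$ and $a'$ can be prescribed independently. Hence $[f^\vee(a')] = [f^\vee(a)]$ is a condition of codimension $r > 2$, and $[f^\vee(a')] \in \ell_a$ is a condition of codimension $r-1>1$. This proves (1) and (2). Part (3) holds because the jets of order $r-2$ at $j$ points can be prescribed independently.
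\end{proof}

For $m \geq 2$, put $\delta = rm-r-1$ and $\nu = (r+1)\delta-rm-1$. Then $0 \leq \nu \leq r(r+1)m$, and
\begin{equation} \label{eq:chi}
\chi_{n+1}(m) = \chi_n(m)+\delta, \qquad \chi_{n+n'+1}(m) = \chi_n(m)+\chi_{n'}(m)+\nu .
\end{equation}
For $m \geq 3$ the bundle $\cO_{R_n}(m)$ is nonspecial, so $R_n$ imposes at most $\chi_n(m)$ conditions on $S_m$.

Given $(g,r,d)$ with $\rho \geq 0$, we set $n_0 = r+s-(r-1)\rho$. A direct computation gives
\begin{equation} \label{eq:p}
dt-g+1 = \chi_{n_0}(t)+p(t), \quad \mbox{where} \quad p(t) = \rho\big((r^2-r+1)t-r^2\big).
\end{equation}
The next proposition replaces a question about all series on a general curve with a question about $R_{n_0}$.

\begin{proposition} \label{Prop:Reduction}
Suppose $n_0 \geq 2r$, and let $\cH$ be a closed $\GL_{r+1}$-invariant subset of a Hilbert scheme of $\PP^r$. Suppose that a dense set of curves in $\cM_g$ carry a linear series of degree $d$ and rank $r$ whose image lies in a member of $\cH$. Then $R_{n_0}$ lies in a member of $\cH$.
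\end{proposition}

\begin{proof}
Fix $t$ such that all members of $\cH$ are $t$-regular. Let $Z \subset F_{r+s+\rho}$ be the set of those $f$ for which there is a $Y \in \cH$ with $G(f^\vee) = 0$ for all $G \in H^0(\cI_Y(t))$. Since $\cH$ is projective, $Z$ is a closed $\GL_{r+1}$-invariant cone. We claim that it has codimension at most $r\rho$.

Choose distinct points $x_1,\ldots,x_g \in \CC$, and attach an elliptic curve to $\PP^1$ at each of them. The set of curves in the hypothesis is constructible, so it contains a dense open subset of $\cM_g$. Choose a smoothing of the reducible curve whose general fiber lies in this subset. After a finite base change, the generic fiber carries a series as in the hypothesis. Consider the aspect on $\PP^1$ of its limit linear series \cite{EH86}. On an elliptic tail, the vanishing sequence at the node cannot contain both $d-1$ and $d$. The compatibility conditions therefore force the aspect on $\PP^1$ to have vanishing sequence at least $(0,2,3,\ldots,r+1)$ at each $x_i$.

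Choose a basis $\Phi \in F_d$ of this aspect and lift it to the generic fiber. The image of the generic fiber in these coordinates lies in a member of $\cH$, whose flat limit $Y \in \cH$ contains the image of $\Phi$. Let $P = \prod (x-x_i)$. The vanishing conditions show that $P^r$ divides $\Wr(\Phi)$ and that $P^{r-1}$ divides $\Phi^\vee$. So $f = \Phi^\vee/P^{r-1}$ is a polynomial vector of degree at most
\[
r(d-r+1)-(r-1)g = r+s+\rho .
\]
By \eqref{eq:bidual}, $f^\vee$ is proportional to $\Phi$, so $f \in Z$. Moreover, $\Wr(f) = \pm \Wr(\Phi)^r/P^{r^2-1}$ is nonzero and divisible by $P$. Thus $f$ determines $(x_1,\ldots,x_g)$ up to finitely many choices. The $x_i$ were arbitrary, and $\GL_{r+1}$ acts freely on such $f$ without moving the roots of the Wronskian. Hence $\dim Z \geq g+(r+1)^2$. Since $\dim F_{r+s+\rho} = g+(r+1)^2+r\rho$, the claim follows.

Now let $f_0 \in F_{n_0}$ be general. The vectors $hf_0$, with $h$ a polynomial of degree at most $r\rho$, form a linear subspace of $F_{r+s+\rho}$ of dimension $r\rho+1$. It meets $Z$ in a nonzero vector $hf_0$. As $(hf_0)^\vee = h^r f_0^\vee$, the curve $R(f_0)$ lies in a member of $\cH$.
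\end{proof}

\section{Leaves and combs}
\label{Sec:Degen}

In this section, we degenerate $R_n$ in two ways. The first splits off a multiple tangent line, and we determine its flat limit exactly. The second breaks $R_n$ into many independent pieces, and we will only need part of its limit.

\subsection{Leaves}
Fix a nonzero vector $v \in \CC^{r+1}$. For $f \in F_n$ and $a \in \CC$, let
\[
f_\epsilon = (x-a)f+\epsilon v \in F_{n+1}.
\]
The derivatives of $f_\epsilon$ do not involve $\epsilon$, so
\[
f_\epsilon^\vee = (x-a)^r f^\vee + \epsilon \Psi_{f,a}
\]
for a polynomial vector $\Psi_{f,a}$. Let $D = \operatorname{Spec} \big(\CC[x]/(x-a)^r\big) \times \PP^1$, with coordinates $[\alpha:\beta]$ on $\PP^1$.

\begin{definition}
For general $(f,a)$, the \emph{leaf} $L_a$ is the scheme-theoretic image of the map $D \rightarrow \PP^r$ given by $\alpha f^\vee+\beta \Psi_{f,a}$.
\end{definition}

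Suppose that $G_\epsilon$ is a family of forms vanishing on $f_\epsilon^\vee$, defined near $\epsilon = 0$ after a finite base change. By Gauss's lemma, $G_\epsilon(\alpha f^\vee+\beta\Psi_{f,a})$ is divisible by $\beta(x-a)^r-\epsilon\alpha$. Setting $\epsilon = 0$, we find that
\begin{equation} \label{eq:limit}
G_0 \mbox{ vanishes on } R(f) \cup L_a .
\end{equation}

\begin{lemma} \label{Lem:Leaf}
Let $n \geq 2r$, and let $(f,a)$ be general. The leaf $L_a$ is well defined, and $\cI_{\ell_a}^r \subset \cI_{L_a}$. The union $R(f) \cup L_a$ has Hilbert polynomial $\chi_{n+1}$.
\end{lemma}

\begin{proof}
Take $a=0$. Since $\Wr(f)(0) \neq 0$ and $\langle f^\vee(0),v \rangle \neq 0$, we can choose coordinates in which $f_i = x^i+\cdots$ for $0 \leq i \leq r$ and $v$ is a multiple of the last basis vector. The Wronskian of $x^{b_1},\ldots,x^{b_r}$ is $\prod_{i<j}(b_j-b_i) \cdot x^{\sum b_i - \binom{r}{2}}$. Consider the entries of $f^\vee$ and $\Psi_{f,0}$ obtained by omitting the coordinate $f_{r-i}$. The first is a Wronskian of functions with orders $\{0,\ldots,r\} \smallsetminus \{r-i\}$. The second is zero for $i=0$, and otherwise is a Wronskian of functions with orders $\{0,\ldots,r\} \smallsetminus \{r-i+1\}$. After rescaling $\beta$ and the coordinates, the entries of $\alpha f^\vee+\beta\Psi_{f,0}$ are therefore
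\[
z_i = \alpha x^i(1+O(x)) + \frac{i}{r+1-i}\, \beta x^{i-1}(1+O(x)), \qquad 0 \leq i \leq r .
\]
These define a morphism on $D$ that maps $D_{\mathrm{red}}$ isomorphically to $\ell_0$ and is an immersion where $\beta \neq 0$. Linear forms vanishing on $\ell_0$ pull back to multiples of $x$, so $\cI_{\ell_0}^r \subset \cI_{L_0}$.

Glue $D$ to $R(f)$ along the subscheme $\{\beta = 0\}$ of length $r$. The resulting curve $\widetilde R$ has Hilbert polynomial $\chi_n(t)+rt$. By Lemma~\ref{Lem:General}(2), the finite map $\widetilde R \rightarrow R(f) \cup L_0$ is an isomorphism away from the point of tangency. So $R(f) \cup L_0$ has Hilbert polynomial $\chi_n(t)+rt-\gamma$, where $\gamma$ is the colength of its local ring at that point in the local ring of $\widetilde R$.

Up to the action of $\GL_{r+1}$, the vector $f_\epsilon$ is general in $F_{n+1}$. By \eqref{eq:limit}, $R(f) \cup L_0$ lies in the flat limit of the curves $R(f_\epsilon)$, which has Hilbert polynomial $\chi_{n+1}$. This gives $\gamma \geq r+1$.

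For the reverse inequality, set $\alpha = 1$, so that $\widetilde R$ is locally the plane curve $\beta x^r = 0$. Put $\eta = (\beta-x)/(r+1)$. The initial form of $z_i/z_0$ is proportional to $x^{i-1}(x+i\eta)$. Hence $\gamma$ is at most the colength in $\CC[x,\beta]/(\beta x^r)$ of the subalgebra generated by these $r$ forms.

We claim that, in $\CC[x,\eta]$, the products of these forms of total degree $w \geq 1$ span the hyperplane
\[
H_w = \Big\{ G \in \CC[x,\eta]_w \ \Big| \ \frac{\partial G}{\partial \eta}(1,0) = w\, G(1,0) \Big\}.
\]
They certainly lie in $H_w$, and the claim is clear for $w=1$. For $w \geq 2$, the subspace $(x+\eta)H_{w-1}$ has codimension one in $H_w$. There is a product of degree $w$ that uses only $i=2$ and $i=3$, and it is not divisible by $x+\eta$. The claim follows by induction.

For $w \geq r+2$, the monomial $\beta x^{w-1}$ lies in the ideal $(\beta x^r)$ but not in $H_w$. So only the degrees $1,\ldots,r+1$ contribute to the colength, each by at most one, and $\gamma \leq r+1$.
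\end{proof}

For $n \geq 2r$ and general $(f,a_1,\ldots,a_\kappa) \in F_n \times \CC^\kappa$, write
\[
R_{n,\kappa} = R(f) \cup L_{a_1} \cup \cdots \cup L_{a_\kappa}.
\]
The leaves are disjoint, so $R_{n,\kappa}$ has Hilbert polynomial $\chi_{n+\kappa}$. We say that a closed subset $\cH$ of a Hilbert scheme \emph{covers} $(n,\kappa)$ if the general $R_{n,\kappa}$ lies in a member of $\cH$.

\begin{lemma} \label{Lem:Peel}
Let $n \geq 2r$. If $\cH$ covers $(n+1,\kappa)$, then it covers $(n,\kappa+1)$.
\end{lemma}

\begin{proof}
Fix $t \gg 0$. A member $Y$ of $\cH$ contains $R(f)$ and its leaves exactly when
\[
G(f^\vee) = 0 \quad \mbox{and} \quad G(\alpha f^\vee+\beta\Psi_{f,a_j}) \equiv 0 \bmod (x-a_j)^r
\]
for all $j$ and all $G \in H^0(\cI_Y(t))$. These conditions are closed, and they make sense for all $(f,a_1,\ldots,a_\kappa) \in F_{n+1} \times \CC^\kappa$. Since $\cH$ is projective, they can be satisfied for all such data.

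Apply this to $f_\epsilon = (x-a)f+\epsilon v$, with $f \in F_n$ and $a, a_1, \ldots, a_\kappa$ general, and let $Y \in \cH$ be a limit of the corresponding subschemes as $\epsilon \to 0$. By \eqref{eq:limit}, $Y$ contains $R(f) \cup L_a$. It also satisfies the conditions above for $hf$, where $h = x-a$. We have
\[
\big((x-a_j)hf+\epsilon v\big)^\vee = h^r \big((x-a_j)f+\epsilon v/h\big)^\vee ,
\]
and $1/h - 1/h(a_j)$ is divisible by $x-a_j$. Comparing coefficients of $\epsilon$ gives $\Psi_{hf,a_j} \equiv h^r \Psi_{f,a_j}/h(a_j)$ modulo $(x-a_j)^r$. So $hf$ and $f$ have the same leaf at $a_j$, and $Y$ contains it.
\end{proof}

\subsection{Thick tangent lines}
Let $R = R_n$ with $n \geq 2r$, and let $a$ be general. The \emph{thick tangent line} $\ell_a^+$ is the subscheme defined by $\cI_{\ell_a}^{r+1}$. It meets $R$ in a scheme $\xi_a$ of length $2(r+1)$. For $m$ large, the space
\[
E_a = H^0(\cI_{\xi_a}(m))/H^0(\cI_{\ell_a^+}(m))
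\]
has dimension $c = \chi(\cO_{\ell_a^+}(m))-2(r+1) = O(m)$. So a thick tangent line imposes at most $c$ conditions on any $U \subset H^0(\cI_R(m))$.

\begin{definition}
The thick tangent lines at $a_1,\ldots,a_b$ are \emph{independent on} $U \subset H^0(\cI_R(m))$ if they impose $bc$ conditions on $U$, that is, if $U \rightarrow \bigoplus E_{a_j}$ is surjective.
\end{definition}

Let $K_a = \cI_R/\cI_{R \cup L_a}$. By Lemma~\ref{Lem:Leaf}, this sheaf has Hilbert polynomial $rt-r-1$. Since $L_a \subset \ell_a^+$, it is also equal to $\cI_{\xi_a}/\cI_{\xi_a \cup L_a}$. The Hilbert polynomials of $\xi_a$, $\xi_a \cup L_a$, and $L_a$ lie in a finite set depending only on $r$, so these schemes have bounded regularity by (R1). Thus, for $m$ large, $h^0(K_a(m)) = \delta$ and $E_a$ surjects onto $H^0(K_a(m))$. In particular, if the thick tangent lines at $a_1,\ldots,a_b$ are independent on $U$, then
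\begin{equation} \label{eq:onto}
U \rightarrow H^0(K_{a_j}(m)) \mbox{ is surjective for each } j.
\end{equation}

We write $B_{n,b}$ for the union of $R_n$ and $b$ general thick tangent lines. Its Hilbert polynomial takes the value $\chi_n(m)+bc$ at $m$.

\subsection{Combs}
Our second degeneration breaks $f$ into a comb with independently chosen teeth.

\begin{lemma} \label{Lem:Comb}
Let $U \subset S_m$ be a subspace, and let $B_i$ be a curve of type $B_{n_i,b_i}$ for $1 \leq i \leq k$. If $n \geq \sum n_i+k-1$ and $b = \sum b_i$, then a general $B_{n,b}$ imposes at least as many conditions on $U$ as $B_1 \cup \cdots \cup B_k$ does.
\end{lemma}

\begin{proof}
Let $\varphi_i \in F_{n_i}$ define $B_i$. Choose distinct $x_1,\ldots,x_k \in \CC$ and $\varphi_0 \in F_{k-1}$ with $\varphi_0(x_i) = \varphi_i(0)$, and set
\[
\psi_\epsilon(x) = \varphi_0(x)+\sum_{i=1}^k \left( \varphi_i\Big(\frac{\epsilon}{x-x_i}\Big)-\varphi_i(0) \right).
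\]
Multiplying by $\prod (x-x_i)^{n_i}$ turns $\psi_\epsilon$ into an element of $F_n$ without changing its dual curve. As $\epsilon \to 0$, the function $\psi_\epsilon(x_i+\epsilon/y)$ converges to $\varphi_i(y)$, locally uniformly for $y \neq 0$. So $R(\varphi_i)$ lies in the limit of $R(\psi_\epsilon)$, and its tangent line at $y$ is the limit of the tangent lines to $R(\psi_\epsilon)$ at $x_i+\epsilon/y$. A limit of forms vanishing on $R(\psi_\epsilon)$ and the corresponding $b$ thick tangent lines therefore vanishes on every $B_i$. The lemma follows, because the number of conditions is lower semicontinuous in $(f,a_1,\ldots,a_b)$ on the open set where $\Wr(f)$ is nonzero and does not vanish at any $a_j$.
\end{proof}

\section{General unions and regularity}
\label{Sec:Unions}

For a subscheme $Y \subset \PP^r$, let $A(Y) \subset S_m^*$ be the annihilator of $H^0(\cI_Y(m))$. Its dimension is the number of conditions that $Y$ imposes on $S_m$, and $A(Y \cup Y') = A(Y)+A(Y')$. The following is a version of the stationarity lemmas of \cite{BC23, BC25}. We include the short proof.

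\begin{lemma} \label{Lem:Stationary}
Let $\cA_1$ and $\cA_2$ be irreducible $\GL_{r+1}$-invariant families of subspaces of $S_m^*$. Let $\Sigma(k_1,k_2)$ be the sum of $k_1$ general members of $\cA_1$ and $k_2$ general members of $\cA_2$. If a fixed subspace $A$ of dimension $h$ meets $\Sigma(k_1,k_2)$ nontrivially, then $\Sigma(k_1+h,k_2+h) = S_m^*$.
\end{lemma}

\begin{proof}
The dimension of $A \cap \Sigma(k_1+i,k_2+i)$ is nondecreasing in $i$ and lies between $1$ and $h$. So it takes the same value at $i$ and $i+1$ for some $i<h$. For this $i$, write $\Sigma = \Sigma(k_1+i,k_2+i)$. The subspace $A' = A \cap \Sigma$ does not change when we add one more general member of either family. Hence it does not change when we replace one summand with a new general member of its family. Replacing the summands one at a time, we see that $A'$ does not depend on them.

The fixed nonzero subspace $A'$ thus lies in the general $\Sigma$. Since the families are invariant, so does each translate of $A'$. Finitely many translates span $S_m^*$, because this representation is irreducible.
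\end{proof}

We now bound the regularity of our curves up to a constant factor.

\begin{lemma} \label{Lem:Rough}
If $n \geq 2r$ and $j(r-1) \leq n+1$, then $R_{n,j}$ and $B_{n,j}$ are $O(n^{1/(r-1)})$-regular.
\end{lemma}

\begin{proof}
A thick line has bounded regularity and imposes $h = O(t)$ conditions on $S_t$. By Lemma~\ref{Lem:Stationary} in degree $t$, with $\cA_2 = \{0\}$, a union of $j$ general thick lines imposes $jh$ conditions whenever $(j+h)h < \dim S_t$. Such a union is therefore $O(j^{1/(r-1)})$-regular. Leaves have bounded regularity, so the same bound holds if each thick line is replaced with a leaf contained in it. By Lemma~\ref{Lem:General}(3) and (R2), both $R_{n,j}$ and $B_{n,j}$ have regularity at most
\[
\operatorname{reg} R_n + O(j^{1/(r-1)}).
\]

It remains to bound $\operatorname{reg} R_n$. Let $n \geq 3r$ and $j = \lfloor n/r \rfloor$, so that $n-j \geq 2r$ and $j(r-1) \leq n-j$. The subschemes with Hilbert polynomial $\chi_n$ that are not $t$-regular form a closed set. If it covers $(n,0)$, then it covers $(n-j,j)$ by Lemma~\ref{Lem:Peel}. It then contains $R_{n-j,j}$ itself, since the Hilbert polynomials agree. Hence
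\[
\operatorname{reg} R_n \leq \operatorname{reg} R_{n-j,j} \leq \operatorname{reg} R_{n-j}+O(n^{1/(r-1)}).
\]
We iterate until $n<3r$ and sum the resulting geometric series.
\end{proof}

\section{Independence of tangent lines}
\label{Sec:Tangent}

Each use of Lemma~\ref{Lem:Comb} loses some conditions, because it ignores part of the limit curve. In this section, we recover exact statements from the resulting estimates by means of the following observation.

\begin{lemma} \label{Lem:Exact}
Let $U \subset H^0(\cI_{R_n}(m))$, with $m$ large. If $b$ general thick tangent lines impose at least $bc-u$ conditions on $U$, where $0 \leq u<b$, then $b-u$ general thick tangent lines are independent on $U$.
\end{lemma}

\begin{proof}
Add the lines one at a time, and let $c_j$ be the number of new conditions imposed by the $j$th. A general line imposes no more conditions on a subspace than on a space containing it, so $c \geq c_1 \geq c_2 \geq \cdots$. If $c_{b-u}<c$, then $c_1+\cdots+c_b \leq bc-(u+1)$.
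\end{proof}

For the rest of this section, $m$ is large and
\[
e = \lfloor m^{r/2-1} \rfloor, \qquad b = (r+1)^2 m, \qquad h = \chi_e(m)+bc .
\]
Since $r \geq 5$, the ratio $e/m$ tends to infinity and $h$ has order $m^{r/2}$.

\begin{proposition} \label{Prop:Pieces}
There is a constant $C_0$ such that, if $kh \leq N-C_0m^\theta$, then a union of $k$ independently chosen general curves $B_{e,b}$ imposes $kh$ conditions on $S_m$.
\end{proposition}

\begin{proof}
Let $Z$ be the union of the first $k-1$ curves, and let $U = H^0(\cI_Z(m))$. By induction on $k$, it is enough to show that a general $B_{e,b}$ imposes $h$ conditions on $U$.

Put $e_0 = 2rb$. Let $T$ be either $B_{e_0,2b}$ or one of the curves $R_{n}$ with $2r \leq n \leq e_0+2r+1$. By Lemma~\ref{Lem:Rough}, $T$ is $m$-regular, and $\dim A(T) = O(m^2)$. For $2r \leq n' \leq e$ and general $Z$ and $R_{n'}$, we have
\begin{equation} \label{eq:free}
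A(T) \cap \big(A(Z)+A(R_{n'})\big) = 0 .
\end{equation}
Indeed, otherwise Lemma~\ref{Lem:Stationary} would give $N \leq kh+2h\dim A(T) = kh+O(m^\theta)$, which is false if $C_0$ is large.

We show by induction that $R_n$ imposes $\chi_n(m)$ conditions on $U$, for $2r \leq n \leq e$. For $n \leq e_0+2r+1$ this follows from \eqref{eq:free}. Suppose it holds up to some $n$ with $e_0+2r+1 \leq n \leq e$, and let $n' = n-e_0-1$. By Lemma~\ref{Lem:Comb}, \eqref{eq:free}, and \eqref{eq:chi}, the number of conditions that $B_{n,2b}$ imposes on $U$ is at least
\[
\chi_{n'}(m)+\chi_{e_0}(m)+2bc = \chi_n(m)+2bc-\nu .
\]
So $2b$ general thick tangent lines impose at least $2bc-\nu$ conditions on the space $U \cap H^0(\cI_{R_n}(m))$. Since $\nu \leq b$, Lemma~\ref{Lem:Exact} shows that $b$ of them are independent on this space. By \eqref{eq:onto}, $R_{n,1}$ imposes $\chi_n(m)+\delta = \chi_{n+1}(m)$ conditions on $U$. By \eqref{eq:limit} and semicontinuity, so does $R_{n+1}$.

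This completes the induction. The step $n=e$ also shows that $B_{e,b}$ imposes $\chi_e(m)+bc = h$ conditions on $U$.
\end{proof}

We can now treat the injective range.

\begin{proof}[Proof of Theorem~\ref{thm:injective}]
First let $m$ be large, and let $k$ be maximal with $kh \leq N-C_0m^\theta$. Then $k = O(m^{r/2})$ and $kbc = O(m^\theta)$. By Proposition~\ref{Prop:Pieces}, a union of $k$ general curves $R_e$ imposes $k\chi_e(m) = N-O(m^\theta)$ conditions on $S_m$.

A curve $R_{2r}$ imposes $h' = \chi_{2r}(m)$ conditions, and $h'$ has order $m$. Choose $j = O(m^{\theta-1})$ with $k\chi_e(m)+jh'>N$. If we add $j$ general curves $R_{2r}$ one at a time, then at some step $A(R_{2r})$ meets the sum of the previous subspaces. By Lemma~\ref{Lem:Stationary}, no hypersurface of degree $m$ contains $k+h'$ general curves $R_e$ together with $j+h'$ general curves $R_{2r}$. By Lemma~\ref{Lem:Comb}, none contains $R_n$ for
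\[
n \geq n_1 = (k+h')(e+1)+(j+h')(2r+1)-1 .
\]
From \eqref{eq:chi} we get
\[
\chi_{n_1}(m) \leq (k+h')(\chi_e(m)+\nu)+(j+h')(h'+\nu) = N+O(m^\theta).
\]

By \eqref{eq:p}, the hypothesis of the theorem gives $\chi_{n_0}(m) \geq N+Cm^\theta$. So $n_0 \geq n_1$ if $C$ is large. We conclude by applying Proposition~\ref{Prop:Reduction} to the Hilbert scheme of hypersurfaces of degree $m$.

This proves the theorem for all $m$ at least some $m_0$. For $m<m_0$, we enlarge $C$ so that the hypothesis forces $n_0$ to exceed the value of $n_1$ in degree $m_0$. Then $R_{n_0}$ lies on no hypersurface of degree at most $m_0$, and the same argument applies.
\end{proof}

For the surjective range we need one more consequence of Proposition~\ref{Prop:Pieces}.

\begin{proposition} \label{Prop:Tangent}
For each $\varepsilon>0$ there is a constant $C_1$ such that, if $n \geq \varepsilon m^{r-1}$ and $\chi_n(m) \leq N-C_1m^\theta$, then $m^3$ general thick tangent lines to $R_n$ are independent on $H^0(\cI_{R_n}(m))$.
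\end{proposition}

\begin{proof}
By taking $C_1$ large we may assume that $m$ is large in terms of $r$ and $\varepsilon$. Let $k = \lfloor n/(e+1) \rfloor$. Since $n$ has order $m^{r-1}$, the number $k$ has order $m^{r/2}$. In particular, $k \geq e+1$ and $km \geq m^3$. By \eqref{eq:chi}, the number $u = \chi_n(m)-k\chi_e(m)$ satisfies
\[
0 \leq u \leq k\nu+(e+1)\delta \leq r(r+2)km = kb-km .
\]
We have $kh \leq \chi_n(m)+kbc = \chi_n(m)+O(m^\theta)$, so Proposition~\ref{Prop:Pieces} applies if $C_1$ is large. By Lemma~\ref{Lem:Comb}, $B_{n,kb}$ imposes at least $kh = \chi_n(m)+kbc-u$ conditions on $S_m$. Its $kb$ thick lines therefore impose at least $kbc-u$ conditions on $H^0(\cI_{R_n}(m))$. By Lemma~\ref{Lem:Exact}, $kb-u \geq m^3$ of them are independent.
\end{proof}

\section{Proof of Theorem \ref{thm:surjective}}
\label{Sec:Surj}

We now fix $\rho$, and allow constants to depend on $r$ and $\rho$. Let $p$ be the polynomial in \eqref{eq:p}, and let $q$ be its coefficient of $t$. Proposition~\ref{Prop:Reduction} will produce a subscheme that contains $R_{n_0}$ and whose Hilbert polynomial is larger by $p$. We know nothing else about the extra piece, so we begin by bounding all the possibilities.

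\begin{lemma} \label{Lem:Extra}
Let $T = R_{n,\kappa}$ be $t$-regular, with $t \geq 1$. Consider the subschemes $Y \supset T$ for which $Q = \cI_T/\cI_Y$ has Hilbert polynomial $p$.
\begin{enumerate}
\item Each such $Y$ is $O(t)$-regular.
\item For $i \geq 0$ we have $h^0(Q(i)) = O(t+i)$. In particular, the largest subsheaf of $Q$ of finite length has length $O(t)$.
\item These subschemes form a family of dimension $O(t^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We follow \cite[Lecture~14]{Mumford}. Choose a surjection $\cO^M \rightarrow \cI_T(t)$, and let $\cK$ be the kernel of the composite $\cO^M \rightarrow Q(t)$. On a general hyperplane $H$, the sheaf $\cK|_H$ has colength $q$ in $\cO_H^M$, so it is $q$-regular. It follows that $H^i(\cK(j)) = 0$ for $i \geq 2$ and $j \geq q-i$, and that $h^1(\cK(j))$ decreases strictly for $j \geq q-1$ until it reaches zero. In particular $H^1(Q(t+q-1)) = 0$, so
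\[
h^1(\cK(q-1)) \leq h^0(Q(t+q-1)) = p(t+q-1) = O(t).
\]
Thus $\cK$ and $Q$ are $O(t)$-regular, and $H^0(\cI_T(i)) \rightarrow H^0(Q(i))$ is surjective once $i$ exceeds a constant multiple of $t$. This gives (1). It also gives (2), since $h^0(Q(i))$ is nondecreasing in $i$.

For (3), we bound the tangent space $\Hom(\cI_Y,Q)$ to the Quot scheme of $\cI_T$. Let $z$ be a point with residue field $\CC_z$. A sheaf $\mathcal{G}$ of finite length $l$ has $\dim \Tor_1(\mathcal{G},\CC_z) \leq rl$. The same bound holds if $\mathcal{G}$ has pure dimension one and degree $l$, as one sees by cutting with a general hyperplane through $z$. The ideal $\cI_{R_n}$ is locally generated by at most $r-1$ elements. Near $z$, the quotient $\cI_{R_n}/\cI_Y$ is built from $Q$ and at most one sheaf $K_a$, which is pure of degree $r$. By (2), $\cI_Y$ is therefore locally generated by $w = O(t)$ elements.

Choose $t' = O(t)$ such that $\cI_Y(t')$ is globally generated. The support of $Q$ has dimension at most one, so $w+1$ general sections generate $\cI_Y(t')$ along it. Hence $\Hom(\cI_Y,Q)$ embeds in $H^0(Q(t'))^{w+1}$, which has dimension $O(t^2)$.
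\end{proof}

Let $\cH_n$ be the set of subschemes with Hilbert polynomial $\chi_n+p$ that are not $m$-normal. It is a closed invariant subset of the Hilbert scheme. The next proposition shows that, when there are many leaves, one of them plays no role in the failure of $m$-normality.

\begin{proposition} \label{Prop:Drop}
There is a positive integer $C_2$ with the following property. Let $m$ be large and $\kappa = C_2m^2$. Suppose that $\kappa(r-1) \leq n+1$, that $\chi_n(m) \leq N$, and that $\kappa$ general thick tangent lines are independent on $H^0(\cI_{R_n}(m))$. If $\cH_{n+\kappa}$ covers $(n,\kappa)$, then $\cH_{n+\kappa-1}$ covers $(n,\kappa-1)$.
\end{proposition}

\begin{proof}
Fix a general $f \in F_n$, and put $R = R(f)$ and $W = H^0(\cI_R(m))$. Let $\Omega \subset \CC^\kappa$ be a dense open set on which the thick tangent lines are independent on $W$. Let $\Lambda_a \subset W^*$ consist of the restrictions to $W$ of those functionals on $S_m$ that kill $H^0(\cI_{\ell_a}^r(m))$.

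\smallskip
\emph{Step 1.} Fix $J \subset \{1,\ldots,\kappa\}$, the coordinates $a_j$ for $j \notin J$, and $\tau \in W^*$. We claim that only finitely many $(a_1,\ldots,a_\kappa) \in \Omega$ admit an expression
\begin{equation} \label{eq:tau}
\tau = \sum_{j \in J} \lambda_j \quad \mbox{with} \quad 0 \neq \lambda_j \in \Lambda_{a_j}.
\end{equation}
If not, there is a holomorphic arc of such expressions along which some $a_i$ is nonconstant, and along which each $\lambda_j$ lifts to a functional on $S_m$ killing $H^0(\cI_{\ell_{a_j}}^r(m))$. The derivative of a family of forms vanishing to order $r+1$ along a moving line vanishes to order $r$ along that line. By the product rule, the derivative of the lift of $\lambda_j$ lies in $A(\ell_{a_j}^+)$.

The images of the spaces $A(\ell_{a_j}^+)$ in $W^*$ are linearly independent, and $\tau$ is constant. So every $\lambda_j$ is constant along the arc. Then $\lambda_i$ lies in $\Lambda_a$ for infinitely many $a$, and hence for all but finitely many. This is impossible, because $\Lambda_{a_1} \cap \Lambda_{a_2} = 0$ on $\Omega$.

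\smallskip
\emph{Step 2.} Let $(a_1,\ldots,a_\kappa)$ be general, let $T = R_{n,\kappa}$, and let $Y \in \cH_{n+\kappa}$ contain $T$. Put $Q = \cI_T/\cI_Y$. Since $\chi_n(m) \leq N$, we have $n = O(m^{r-1})$. By Lemma~\ref{Lem:Rough}, the union of $R$ with any subset of the leaves is $O(m)$-regular. Here and below, the implied constants do not depend on $C_2$.

By Lemma~\ref{Lem:Extra}, the support of $Q$ consists of a curve of degree at most $q$ and $O(m)$ points. The $\ell_{a_j}$ are general lines, by Lemma~\ref{Lem:General}(3). Curves of degree at most $q$ form a family of bounded dimension, so any one of them meets only a bounded number of these lines. Let $J$ be the set of $j$ such that $\ell_{a_j}$ is disjoint from the support of $Q$. Then $\kappa-|J| = O(m)$.

For $j \in J$, the scheme $Y$ agrees with $R \cup L_{a_j}$ near $\ell_{a_j}$. We can remove this leaf by replacing $Y$ with $R$ near $\ell_{a_j}$. Let $Y_j$ be the result of removing the $j$th leaf, and let $Y_J$ be the result of removing all leaves indexed by $J$. Then
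\[
\cI_{Y_j}/\cI_Y = K_{a_j} \quad \mbox{and} \quad \cI_{Y_J}/\cI_Y = \bigoplus_{j \in J} K_{a_j}.
\]

The scheme $Y_J$ contains $T_J = R \cup \bigcup_{j \notin J} L_{a_j}$, with $\cI_{T_J}/\cI_{Y_J} \cong Q$. Let $\Theta \subset W^*$ be the union of the annihilators of the spaces $H^0(\cI_{Y'}(m))$, over all $Y' \supset T_J$ for which $\cI_{T_J}/\cI_{Y'}$ has Hilbert polynomial $p$. By Lemma~\ref{Lem:Extra}, these $Y'$ form a family of dimension $O(m^2)$, and each annihilator has dimension at most $(\kappa-|J|)\delta+O(m) = O(m^2)$. So $\dim \Theta = O(m^2)$. We choose $C_2$ large enough that $\dim \Theta < |J|$.

The set $\Theta$ does not depend on the $a_j$ with $j \in J$. By Step 1, the tuples $(a_j)_{j \in J}$ for which some $\tau \in \Theta$ has the form \eqref{eq:tau} make up a constructible set of dimension less than $|J|$. There are finitely many possibilities for $J$. Since $(a_1,\ldots,a_\kappa)$ is general, no element of $\Theta$ has the form \eqref{eq:tau}.

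\smallskip
\emph{Step 3.} Since $Y$ is not $m$-normal, there is a nonzero functional $\lambda$ on $H^0(\cO_Y(m))$ that kills the image of $S_m$. For $j \in J$, define $\lambda_j \in \Lambda_{a_j}$ to be the composite
\[
W \rightarrow H^0(K_{a_j}(m)) \subset H^0(\cO_Y(m)) \xrightarrow{\ \lambda\ } \CC .
\]
If $G \in H^0(\cI_{Y_J}(m))$, then $\sum_{j \in J} \lambda_j(G) = \lambda(G|_Y) = 0$. So $\sum \lambda_j \in \Theta$, and by Step 2 some $\lambda_j$ is zero. By \eqref{eq:onto}, $\lambda$ kills $H^0(K_{a_j}(m))$ for this $j$.

If $Y_j$ were $m$-normal, then $H^0(\cO_Y(m))$ would be spanned by $H^0(K_{a_j}(m))$ and the image of $S_m$, and $\lambda$ would be zero. Hence $Y_j \in \cH_{n+\kappa-1}$. It contains $R$ and the other $\kappa-1$ leaves, which are general.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surjective}]
By taking $C$ large, we may assume that $m$ is as large as we like in terms of $r$ and $\rho$. There are finitely many pairs $(g,d)$ with $n_0<2r$, and for these the theorem follows from (R1). So assume that $n_0 \geq 2r$.

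By Lemmas~\ref{Lem:Rough} and \ref{Lem:Extra}(1), there is an $\varepsilon>0$, depending only on $r$ and $\rho$, such that
\begin{equation} \label{eq:base}
\cH_{n+j} \mbox{ does not cover } (n,j) \mbox{ if } 2r \leq n \leq 2\varepsilon m^{r-1} \mbox{ and } j(r-1) \leq n+1 .
\end{equation}
Let $C_1$ be the constant of Proposition~\ref{Prop:Tangent} for this $\varepsilon$, and take $C \geq C_1$. Since $p(m) \geq 0$, the hypothesis of the theorem and \eqref{eq:p} give $\chi_n(m) \leq N-C_1m^\theta$ for all $n \leq n_0$. Let $\kappa = C_2m^2$. As $m$ is large, we have $\kappa \leq m^3$ and $\kappa r \leq \varepsilon m^{r-1}$.

Suppose the theorem fails. Then a dense set of curves in $\cM_g$ have an embedding of degree $d$ in $\PP^r$ that is not $m$-normal. By \eqref{eq:p} these embedded curves belong to $\cH_{n_0}$, so $\cH_{n_0}$ covers $(n_0,0)$ by Proposition~\ref{Prop:Reduction}. By \eqref{eq:base} we have $n_0>2\varepsilon m^{r-1}$, and by Lemma~\ref{Lem:Peel} the set $\cH_{n_0}$ covers $(n_0-\kappa,\kappa)$.

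Now suppose that $\cH_{n+\kappa}$ covers $(n,\kappa)$ for some $n$ with $\varepsilon m^{r-1} \leq n \leq n_0$. By Propositions~\ref{Prop:Tangent} and \ref{Prop:Drop}, $\cH_{n+\kappa-1}$ covers $(n,\kappa-1)$. By Lemma~\ref{Lem:Peel}, it covers $(n-1,\kappa)$. Descending from $n = n_0-\kappa$, we find that $\cH_{n+\kappa}$ covers $(n,\kappa)$ for $n = \lceil \varepsilon m^{r-1} \rceil$. This contradicts \eqref{eq:base}.
\end{proof}

\section{Almost all genera}
\label{Sec:Main}

It remains to count the cases that fall within the margin.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $0 \leq \rho<r-2$, the integers $s$ and $\rho$ are the quotient and remainder of $g$ on division by $r+1$. So $g$ determines $d$. Moreover, every series with $\rho<r-2$ on a general curve is very ample \cite{Farkas}. Put
\[
\Delta_g(m) = \binom{r+m}{m}-(md-g+1) = \binom{r+m}{m}-(rm-r-1)s-(rm+1)-(m-1)\rho .
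\]
By Theorems~\ref{thm:injective} and \ref{thm:surjective}, there is a constant $C \geq r$, depending only on $r$, such that $\mu_m$ has maximal rank for every series on a general curve whenever $m \geq 2$ and $|\Delta_g(m)| \geq Cm^\theta$. The expected dimension is then negative, so the conjecture holds for $(g,m)$. Call the remaining pairs with $m \geq 2$ \emph{exceptional}. The map $\mu_1$ is always injective. By (R1), only finitely many degrees need to be considered for each $g$, so a single dense open subset of $\cM_g$ works for all of them.

For a given $m$, there are $O(m^{\theta-1})$ exceptional values of $g$. Since $\theta<r$, they satisfy
\[
d = (1+o(1))\, \frac{m^{r-1}}{r!} \quad \mbox{as } m \to \infty .
\]
An exceptional pair with $g \leq G$ therefore has $m = O(G^{1/(r-1)})$. Summing over $m$ gives $O(G^{\theta/(r-1)})$ such pairs, which proves (1).

For (2), suppose that $g$ is large and that $(g,m)$ and $(g,m')$ are both exceptional, with $m<m'$. Then $m$ is large and $m' = (1+o(1))m$. For $i \geq m$ we have
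\[
\Delta_g(i+1)-\Delta_g(i) = \binom{r+i}{r-1}-d \geq (r-1-o(1))\, \frac{m^{r-1}}{r!}.
\]
On the other hand, $\Delta_g(m')-\Delta_g(m) = O(m^\theta)$. This is a contradiction, because $\theta<r-1$ when $r \geq 7$.
\end{proof}

\end{document}
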